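\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Auxiliary matrices for the six-vertex model at $q^N=1$:\\
a short proof of the functional equation\\ and the commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korff's auxiliary matrices for the six-vertex model at a root of unity obey a
three-term functional equation with the transfer matrix, and all operators in
this equation commute. A short proof of both statements is given for every
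order $N\geq 3$ and all admissible parameters. One elementary identity for the
product of two $L$-operators yields the Yang-Baxter equation, the decomposition
of the tensor product and the functional equation. Commutativity follows by
computing the product $QTQ$ in two ways. No intertwiner between two root-of-unity
representations is constructed, and nothing is taken from the chiral Potts model.
\end{abstract}

\section{Introduction}

Baxter's method \cite{Bx72,BxBook} finds the spectrum of a transfer matrix $T$
from a functional equation relating it to an auxiliary matrix $Q$. The equation
can be read as one for eigenvalues once the operators in it are known to
commute. For the six-vertex model at a root of unity, Korff \cite{K1} built
auxiliary matrices $Q_p$ from the cyclic and nilpotent representations of
$U_q(sl_2)$. His main result is the equation
\begin{equation}\label{TQK}
Q_p(z)T(z)=b(z)^MQ_{p'}(zq^2)+a(z)^MQ_{p''}(zq^{-2}),
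\end{equation}
together with the commutativity of its four operators.

His proof has two laborious parts. A tensor product is decomposed by solving for
the inclusion and the projection in a weight basis, and the action of the
$L$-operators on these is then checked component by component. Commutativity is
obtained by matching parameters with the chiral Potts intertwiner of Bazhanov and
Stroganov \cite{BS}. In this article both parts are replaced by short arguments
with $2\times2$ matrices.

\subsection{The model and its auxiliary matrices}

Let $q$ be a primitive $N$th root of unity, $N\ge3$, and let $N'\ge2$ be the
order of $q^2$. Put $\epsilon=q-q^{-1}$ and fix a square root $s$ of $q$, taking
$s=q^{(N+1)/2}$ if $N$ is odd. The transfer matrix on $(\C^2)^{\otimes M}$ is
$T(z)=\tr_0R_{0M}(z)\cdots R_{01}(z)$, where in the basis
$\up\up,\up\dn,\dn\up,\dn\dn$
\[
R(z)=\begin{pmatrix}a&&&\\&b&c&\\&zc&b&\\&&&a\end{pmatrix},\qquad
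a=zq^2-1,\quad b=q(z-1),\quad c=q^2-1 .
\]
The overall normalization of $R$ has no effect on (\ref{TQK}).

Let $U$ be $U_q(sl_2)$ with a square root $t$ of $k$ adjoined. Its relations and
coproduct are
\begin{gather*}
te=qet,\qquad ft=qtf,\qquad \epsilon[e,f]=k-k^{-1},\qquad k=t^2,\\
\Delta(e)=e\otimes1+k\otimes e,\qquad \Delta(f)=f\otimes k^{-1}+1\otimes f,
\qquad \Delta(t)=t\otimes t .
\end{gather*}
The Casimir element is $\bc=qk+q^{-1}k^{-1}+\epsilon^2fe$. The algebra acts on
$\C^2$ by $e=\sigma^+$, $f=\sigma^-$, $t=\operatorname{diag}(s,s^{-1})$, and
there $\bc=q^2+q^{-2}$. The $L$-operator is
\begin{gather*}
L(w)=\mat{A(w)}{B(w)}{C}{D(w)}=wqL^+-L^-,\\
L^+=\mat{t}{\epsilon tf}{0}{t^{-1}},\qquad
L^-=\mat{t^{-1}}{0}{-\epsilon et^{-1}}{t}.
\end{gather*}

The parameters are points $p=(\bx,\by,\tau,\mu)\in\C^2\times(\C^\times)^2$, and
we write $\bz=\tau^{2N'}$. They range over the variety $\mathcal S$ given by
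\[
\bx\by+\bz+\bz^{-1}=\mu^N+\mu^{-N}\quad(N\text{ odd}),\qquad
\bx=\by=0,\ \ \mu=q^{-1}\tau^{-2}\quad(N\text{ even}).
\]
Say that a $U$-module $V$ has \emph{type} $p$ if $\dim V=N'$, the eigenvalues of
$t$ are $\tau q^{-n}$ with $0\le n<N'$, and
\[
(\epsilon e)^{N'}=\bx,\qquad(\epsilon f)^{N'}=\by,\qquad\bc=\mu+\mu^{-1}
\quad\text{on }V .
\]
The auxiliary matrix is
\begin{equation}\label{Q}
Q_p(z)=\tr_VL_{0M}(z/\mu)\cdots L_{01}(z/\mu).
\end{equation}
Section 2 shows that it depends only on the type of $V$ and extends to a regular
function of $(p,z)\in\mathcal S\times\C$. The shifted points are
\[
p'=(\bx,\by,\tau/s,\mu q),\qquad p''=(\bx,\by,\tau s,\mu/q).
\]

\subsection{Statement of the result}

\begin{theorem}
For all $M\ge1$, $p\in\mathcal S$ and $z\in\C$,
\begin{equation}\label{TQ}
Q_p(z)T(z)=(b/s)^M\,Q_{p'}(zq^2)+(sa)^M\,Q_{p''}(zq^{-2}).
\end{equation}
Every auxiliary matrix commutes with $T(\tilde z)$ for all $\tilde z$, and the
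three auxiliary matrices in {\rm(\ref{TQ})} commute with one another. Moreover,
for any second point $\bar p\in\mathcal S$,
\begin{equation}\label{exchange}
Q_{p'}(zq^2)\,Q_{\bar p}(z)=Q_p(z)\,Q_{\bar p'}(zq^2).
\end{equation}
\end{theorem}

This contains the result of \cite{K1}. The representations used there are
cyclic, semi-cyclic or nilpotent for odd $N$ and nilpotent for even $N$, and each
has a type $p\in\mathcal S$. Korff's $L$-operator is $w^{-1/2}L(w)$ for even $N$
and $\tau^Nw^{-1/2}L(w)$ for odd $N$. In the second case $\tau^N$ is the same at
$p$, $p'$ and $p''$. With the roots $(wq^{\pm1})^{1/2}=s^{\pm1}w^{1/2}$, these
scalars turn (\ref{TQ}) into (\ref{TQK}).

\subsection{Earlier work}

The matrices (\ref{Q}), the equation (\ref{TQK}) and the exact sequence behind it
are due to Korff \cite{K1}. For even $N$ that paper checks only necessary
conditions for the intertwiner on which its commutativity argument rests. In
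\cite{K2,K3} such intertwiners are constructed for a few small orders.

Later treatments also rely on intertwiners between auxiliary spaces. Miao, Lamers
and Pasquier \cite{MLP}, building on Lazarescu and Pasquier \cite{LP}, factorize
a two-parameter transfer matrix for highest-weight representations. Weston
\cite{W} obtains factorizations and exact sequences for cyclic representations
and odd $N$, in the coordinates of the chiral Potts curve. Vernier, Miao and
Yamazaki \cite{VMY} derive quadratic relations between non-commuting transfer
matrices from intertwining relations on two $N'$-dimensional spaces. The relation
(\ref{exchange}) is of the kind that underlies these factorizations. What is new
here is the way it is derived.

Several of the tools below are classical. The matrices $L^\pm$ and their linear
combination $L(w)$ go back to \cite{Jimbo,FRT}, and fusion at a degenerate point
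and the quantum determinant to \cite{KRS}. Submodules of the forms
$K\otimes M_3$ and $M_1\otimes I$ in a triple tensor product are compared in
\cite[Lemma 3.1]{KKKO}. There one contains the other, while in our argument they
are complementary. No result of the papers mentioned in this subsection is
assumed.

\subsection{Outline}

Section 2 reduces the theorem to generic parameters. Section 3 contains the basic
identity, and Section 4 uses it to decompose $V\otimes\C^2$. The proof is
completed in Sections 5.1 and 5.2. Sections 4.3 and 5.3 recover two further
statements of \cite{K1} and are not needed for the theorem.

\section{Representations at roots of unity and their traces}

Since $ef$ and $fe$ can be expressed through $\bc$ and $k^{\pm1}$, the algebra
$U$ is spanned by the monomials $\bc^it^je^n$ and $\bc^it^jf^n$. Conjugation by
$k$ shows that their traces vanish unless $N'$ divides $n$. If it does, then on a
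module of type $p$
\[
\tr_V\bc^it^je^n=(\mu+\mu^{-1})^i\,(\bx/\epsilon^{N'})^{n/N'}
\sum_{m=0}^{N'-1}(\tau q^{-m})^j ,
\]
and the same holds for $f$ with $\by$ in place of $\bx$. So the entries of
(\ref{Q}) are polynomials in $z,\bx,\by,\tau^{\pm1},\mu^{\pm1}$ which do not
depend on the choice of $V$. They define $Q_p(z)$ on all of $\mathcal S$.

Call $p$ \emph{generic} if $\mu^{N'}\ne q^{N'}\bz$ and, for odd $N$, also
$\by\ne0$. Every generic point is the type of a module, namely the standard one
\cite{RA,CK} with basis $v_0,\dots,v_{N'-1}$ and
\begin{gather*}
tv_n=\tau q^{-n}v_n,\qquad fv_n=v_{n+1},\\
\epsilon^2ev_n=(\mu+\mu^{-1}-q^{1-2n}\tau^2-q^{2n-1}\tau^{-2})\,v_{n-1}.
\end{gather*}
Here $v_{n+N}=\epsilon^{-N}\by\,v_n$ for odd $N$, and $v_{-1}=v_{N'}=0$ for even
$N$. The variety $\mathcal S$ is irreducible. It is therefore enough to prove
each identity of the theorem on a non-empty Zariski open set of parameters.

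\section{The intertwiner and its product with the $R$-matrix}

All identities in this section hold with entries in $U$. Representing the second
tensor factor on $\C^2$, we have
$\Delta(t)=\Delta^\op(t)=\operatorname{diag}(st,s^{-1}t)$ and
\begin{alignat*}{2}
\Delta(e)&=\mat{e}{k}{0}{e},&\qquad\Delta^\op(e)&=\mat{qe}{1}{0}{q^{-1}e},\\
\Delta(f)&=\mat{q^{-1}f}{0}{1}{qf},&\qquad\Delta^\op(f)&=\mat{f}{0}{k^{-1}}{f}.
\end{alignat*}
Multiplying out gives $L^\pm\Delta(x)=\Delta^\op(x)L^\pm$ for $x=t,e,f$. All
entries follow from $te=qet$ and $ft=qtf$ except two. These read
\[
t^3+\epsilon tfe=t^{-1}+\epsilon tef,\qquad
t-\epsilon eft^{-1}=t^{-3}-\epsilon fet^{-1},
\]
and both are the relation for $[e,f]$. Hence
\begin{equation}\label{inter}
L(u)\Delta(x)=\Delta^\op(x)L(u),\qquad x\in U .
\end{equation}

\subsection{The basic identity}

Let $R^\pm$ be the image of $L^\pm$ when $U$ acts on $\C^2$, so that
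$R(z)=s(zqR^+-R^-)$. The formulas for the coproduct say that
$(\Delta\otimes1)L^\pm=L^\pm_{13}R^\pm_{23}$. Thus the $L$-operator of the tensor
product of the spaces 1 and 2 is
\[
L^\Delta(w)=wq\,L^+_{13}R^+_{23}-L^-_{13}R^-_{23}.
\]
Reversing both products gives the operator $L^\op(w)$ for the opposite coproduct.

Fix $u$ and put $w=uz$. Then
\[
z^{-1}L_{13}(uz)R_{23}(z)=s\bigl(zuq^2L^+_{13}R^+_{23}+z^{-1}L^-_{13}R^-_{23}\bigr)
-sq\bigl(uL^+_{13}R^-_{23}+L^-_{13}R^+_{23}\bigr).
\]
The mixed terms do not depend on $z$. Subtracting the value at any point
$z=\kappa$ removes them and leaves
\begin{equation}\label{basic}
L_{13}(w)R_{23}(z)=s\Bigl(\frac z\kappa-1\Bigr)L^\Delta(wq\kappa)
+\frac z\kappa\,L_{13}(u\kappa)R_{23}(\kappa).
\end{equation}
We use two values of $\kappa$. At $\kappa=1$ the matrix $R$ is $c$ times the
permutation $P$. At $\kappa=q^{-2}$ it has rank one, with image spanned by
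$\omega=\up\dn-q^{-1}\dn\up$. This gives
\begin{align}
L_{13}(w)R_{23}(z)&=(b/s)\,L^\Delta(wq)+cz\,P_{23}L_{12}(u),\label{first}\\
L_{13}(w)R_{23}(z)&=sa\,L^\Delta(w/q)+zq^2L_{13}(uq^{-2})R_{23}(q^{-2}).
\label{second}
\end{align}

\subsection{The Yang-Baxter equation and the quantum determinant}

The same subtraction at $\kappa=1$, with the factors in the opposite order, gives
\[
R_{23}(z)L_{13}(w)=(b/s)\,L^\op(wq)+cz\,L_{12}(u)P_{23}.
\]
Multiply this by $L_{12}(u)$ on the right, and multiply (\ref{first}) by
$L_{12}(u)$ on the left. The first terms agree by (\ref{inter}) and the second
terms are identical. Therefore
\begin{equation}\label{YB}
L_{12}(u)L_{13}(w)R_{23}(z)=R_{23}(z)L_{13}(w)L_{12}(u).
\end{equation}
At $z=q^{-2}$ this shows that
\begin{equation}\label{qdet}
L_{12}(u)L_{13}(uq^{-2})\,\omega_{23}=d(u)\,\omega_{23}
\end{equation}
for some $d(u)\in U$. The $\up\dn$ component gives its value,
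\[
d(u)=A(u)D(uq^{-2})-q^{-1}B(u)C=1-u\bc+u^2 .
\]

\section{Decomposing the tensor product $V\otimes\C^2$}

Let $V$ be any $U$-module on which $\bc=\mu+\mu^{-1}$. From now on $u=\mu^{-1}$,
so that $w=z/\mu$ and $d(u)=0$ on $V$. By (\ref{inter}) the kernel
\[
K=\ker L(u)\subset V\otimes\C^2
\]
is a submodule. Let $J$ be the quotient, and write $L^K$, $L^J$ for the
$L$-operators of these two modules.

\subsection{The submodule and the quotient}

Put $X(z)=L_{13}(w)R_{23}(z)$. The last term of (\ref{first}) vanishes on
$K\otimes\C^2$. The last term of (\ref{second}) is annihilated by $L_{12}(u)$
because of (\ref{qdet}), so its image lies in $K\otimes\C^2$. Hence the four
entries of $X(z)$ preserve $K$, and
\begin{equation}\label{fusion}
X(z)=(b/s)\,L^K(wq)\ \text{ on }K,\qquad X(z)=sa\,L^J(w/q)\ \text{ on }J .
\end{equation}

To find the Casimir element on $K$ and $J$, apply (\ref{qdet}) to $L$ and to $R$:
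\begin{multline*}
L_{13}(w)R_{23}(z)\,L_{14}(wq^{-2})R_{24}(zq^{-2})\,\omega_{34}\\
=q(1-z)(1-z\mu^{-2})(1-zq^2)(1-zq^{-2})\,\omega_{34}.
\end{multline*}
By (\ref{fusion}) and (\ref{qdet}) the factor in front of $\omega_{34}$ also
equals $q(1-z)(1-zq^{-2})\,d(wq)$ on $K$, and $q(1-zq^2)(1-z)\,d(w/q)$ on $J$.
Cancelling and comparing the coefficients of $z$ gives
\begin{equation}\label{casimir}
\bc=\mu q+(\mu q)^{-1}\ \text{ on }K,\qquad \bc=\mu/q+q/\mu\ \text{ on }J .
\end{equation}
Finally, $e^{N'}$ and $f^{N'}$ vanish on $\C^2$, so the $q$-binomial formula gives
\begin{equation}\label{powers}
\Delta(e)^{N'}=e^{N'}\otimes1,\qquad\Delta(f)^{N'}=q^{N'}f^{N'}\otimes1
\qquad\text{on }V\otimes\C^2 .
\end{equation}

\subsection{Their types}

Now let $V$ have generic type $p$, and abbreviate $A=A(u)$, $B=B(u)$,
$\hat A=A(uq^{-2})$, $\hat B=B(uq^{-2})$. The operators
\[
A=t^{-1}(qk/\mu-1),\qquad\hat A=t^{-1}(q^{-1}k/\mu-1)
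\]
are invertible, because $(q^{\pm1}k)^{N'}=q^{N'}\bz\ne\mu^{N'}$. A vector of $K$
is therefore determined by its $\dn$ component. That component is arbitrary,
since by (\ref{qdet}) the kernel contains
$\hat B\xi\otimes\up-q^{-1}\hat A\xi\otimes\dn$ for every $\xi\in V$. So $K$ is a
complement of $V\otimes\up$, and $K$ and the image $I$ of $L(u)$ are the graphs
\begin{equation}\label{graphs}
K=\{-A^{-1}B\xi\otimes\up+\xi\otimes\dn\},\qquad
I=\{\xi\otimes\up+CA^{-1}\xi\otimes\dn\},\qquad\xi\in V .
\end{equation}
In particular, $t$ has the same eigenvalues on $K$ as on $V\otimes\dn$, and the
same on $J$ as on $V\otimes\up$. We also have $q^{N'}\by=\by$ on $\mathcal S$.
With (\ref{casimir}) and (\ref{powers}) this shows that
\begin{equation}\label{types}
K\text{ has type }p',\qquad J\text{ has type }p'' .
\end{equation}

\subsection{The exact sequence}

Korff's exact sequence is contained in (\ref{fusion}). For $w\neq0$ let $V_w$ be
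the evaluation module of the quantum loop algebra, with $e_1=e$, $f_1=f$,
$k_1=k_0^{-1}=k$, $e_0=wf$ and $f_0=w^{-1}e$. On $V_w\otimes\C^2_z$ we have
\[
e_0=wf\otimes1+zk^{-1}\otimes f,\qquad f_0=w^{-1}e\otimes k+z^{-1}1\otimes e .
\]
The upper and lower off-diagonal entries of $X(z)$ are
\[
sq\epsilon\,\Delta(t)(qwzf_1-e_0),\qquad s\epsilon\,(qwzf_0-e_1)\Delta(t)^{-1}.
\]
So (\ref{fusion}) says that $e_0=wqf_1$ and $f_0=(wq)^{-1}e_1$ on $K$, and that
the same holds on $J$ with $w/q$ in place of $wq$. Without any genericity
assumption we obtain
\[
0\to K_{wq}\to V_w\otimes\C^2_z\to J_{w/q}\to0,\qquad z=w\mu .
\]

In \cite{K1} the terms are named by means of the classification \cite{RA,CK}:
outside a finite set, each central character of $U_q(sl_2)$ belongs to exactly
one irreducible representation, and this has dimension $N'$. Suppose that $V$ is
such a representation and that the characters of $K$ and $J$, given by
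(\ref{casimir}), (\ref{powers}) and $\Delta(k)^{N'}=q^{N'}k^{N'}$, also avoid the
finite set. Both $K$ and $J$ are non-zero, since $\hat A\ne0$ and $A\ne0$. Their
dimensions add up to $2N'$, so they are the corresponding irreducible
representations. If $t$ does not act on $V$, as happens for cyclic $V$ and even
$N$, apply the argument to the induced module $V\oplus tV$. The entries of
$t^{-1}L(u)$ lie in $U_q(sl_2)$, so $K$ and $J$ split along this sum.

\section{The $T$-$Q$ functional equation}

For an operator $X$ on $W\otimes\C^2$ write
$\langle X\rangle=\tr_WX_{0M}\cdots X_{01}$. We use three evident properties.
Conjugating $X$ by an operator on $W$ does not change $\langle X\rangle$. If $X$
and $\tilde X$ have different auxiliary spaces, then
$\langle X\tilde X\rangle=\langle X\rangle\langle\tilde X\rangle$. If the entries
of $X$ preserve a subspace of $W$, then $\langle X\rangle$ is the sum of the
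contributions of the subspace and the quotient.

\subsection{Proof of the equation}

For generic $p$ we have $Q_p(z)T(z)=\langle X(z)\rangle$. By (\ref{fusion}) and
(\ref{types}), the subspace $K$ contributes $(b/s)^MQ_{p'}(zq^2)$ and the
quotient $J$ contributes $(sa)^MQ_{p''}(zq^{-2})$. This proves (\ref{TQ}).

\subsection{Commutation relations}

Since $L(0)=-L^-$ is invertible, so is $L(w/\tilde z)$ for all but finitely many
values of the ratio. By (\ref{YB}) it conjugates $L_{13}(w)R_{23}(\tilde z)$ into
$R_{23}(\tilde z)L_{13}(w)$. Hence $[Q_p(z),T(\tilde z)]=0$.

Next let $V$ and $\bar V$ have generic types $p$ and $\bar p$. Bars will denote
objects attached to $\bar V$. Abbreviate $Q=Q_p(z)$, $Q'=Q_{p'}(zq^2)$,
$Q''=Q_{p''}(zq^{-2})$, and likewise for $\bar p$. Then
\[
QT(z)\bar Q=\langle\,L(z/\mu)\,R(z)\,\bar L(z/\bar\mu)\,\rangle,
\]
with auxiliary space $V\otimes\C^2\otimes\bar V$. This space has two invariant
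subspaces, each of half its dimension.

The first is $K\otimes\bar V$. By (\ref{fusion}) it contributes
$(b/s)^MQ'\bar Q$.

The second is $V\otimes\bar I$, where $\bar I$ is regarded as a subspace of
$\C^2\otimes\bar V$. Indeed, by (\ref{YB}) the map $\bar L(\bar\mu^{-1})$ induces
an isomorphism $\bar J\to\bar I$ which carries the action of $\bar LR$ to that of
$R\bar L$. So $V\otimes\bar I$ is invariant and contributes $(sa)^MQ\bar Q''$.

These subspaces are in general complementary. To see this, take a vector in their
intersection, with components $\xi_\uparrow,\xi_\downarrow\in V\otimes\bar V$. By
(\ref{graphs}),
\[
\xi_\uparrow=-(A^{-1}B\otimes1)\,\xi_\downarrow,\qquad
\xi_\downarrow=(1\otimes\bar C\bar A^{-1})\,\xi_\uparrow .
\]
Thus $(1+Y)\xi_\uparrow=0$, where
\[
Y=A^{-1}B\otimes\bar C\bar A^{-1}
=\frac{qk}{qk-\mu}\,\epsilon f\ \otimes\ \epsilon e\,\frac{\bar\mu}{qk-\bar\mu}.
\]
For even $N$ the operator $Y$ is nilpotent. For odd $N$ its $N$th power is the
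scalar
\[
Y^N=\frac{\by\,\bz\,\bar\bx\,\bar\mu^N}{(\bz-\mu^N)(\bar\bz-\bar\mu^N)},
\]
which vanishes for $\bar\bx=0$ and so is not identically $-1$. In both cases
$1+Y$ is invertible on a non-empty open subset of $\mathcal S\times\mathcal S$.
There the intersection is zero, the auxiliary space is the direct sum of the two
subspaces, and
\[
QT(z)\bar Q=(b/s)^MQ'\bar Q+(sa)^MQ\bar Q'' .
\]
On the other hand, $T(z)$ commutes with $\bar Q$, so (\ref{TQ}) at $\bar p$ gives
\[
QT(z)\bar Q=(b/s)^MQ\bar Q'+(sa)^MQ\bar Q'' .
\]
Subtracting yields $Q'\bar Q=Q\bar Q'$. By continuity this holds for all $p$,
$\bar p$ and $z$, which is (\ref{exchange}).

Setting $\bar p=p$ gives $[Q,Q']=0$. Then $(sa)^MQ''=QT(z)-(b/s)^MQ'$ commutes
with $Q$ and $Q'$. So does $Q''$, first for $a\ne0$ and then for all $z$ by
continuity. This completes the proof of the theorem.\qed

\subsection{Auxiliary matrices in one fibre}

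For odd $N$, Korff also uses that the matrices attached to the points
$p_\ell=(\bx,\by,\tau,\mu q^\ell)$ commute. This follows from the theorem. For
odd $N$ the matrix $Q_p$ depends on $\tau$ only through $\tau^N$, so we may
suppress $\bx,\by,\tau$ and write $Q(w,\mu)=Q_p(w\mu)$. By Section 2,
$Q(w,\mu)=Q(w,\mu^{-1})$. Put
\[
Q_{ij}=Q(wq^{i+j},\mu q^{i-j}),\qquad i,j\in\mathbb Z_N .
\]
Equation (\ref{TQ}) is a three-term recursion in $i$. Its coefficients do not
depend on $j$ and commute with all $Q_{ij}$. Hence
$F_n=Q_{nj}Q_{il}-Q_{ij}Q_{nl}$ satisfies the same recursion in $n$. We have
$F_i=0$, and $F_{i+1}=0$ by (\ref{exchange}). So all $F_n$ vanish, first for $w$
such that no coefficient $b$ is zero and then for all $w$.

Thus the first indices in a product $Q_{ij}Q_{nl}$ may be interchanged. Replacing
$\mu$ by $\mu^{-1}$ shows the same for the second indices, so all $Q_{ij}$
commute. As $N$ is odd, these are all the matrices $Q_{p_\ell}(zq^m)$ with
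$z=w\mu$ and $\ell,m\in\mathbb Z_N$.

\section{Conclusions}

The functional equation and the commutativity of its operators both come from the
single degenerate matrix $L(\mu^{-1})$. Its kernel and the quotient by it give
the two terms of (\ref{TQ}), by way of the identity (\ref{basic}). Its kernel and
its image, placed on either side of $\C^2$, split the auxiliary space of $QTQ$
and give commutativity. The argument is the same for odd and even $N$, and the
degenerate representations need no separate treatment.

The chiral Potts intertwiner \cite{BS} has a further consequence, recorded in
\cite{K1}: a criterion for two auxiliary matrices in different fibres to commute.
That criterion has not been rederived here. The proof above shows that it is not
needed for the functional equation or for reading it as an equation for
eigenvalues.

\end{document}
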